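\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\bbN{\mathbb N}
\newcommand\bp{\mathfrak X}
\newcommand\kk{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\tc{t_{\mathrm c}}
\newcommand\dd{\,\mathrm d}

\title{A short proof of the point probability formula\\ for sesqui-type branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
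\maketitle

\begin{abstract}
Janson, Riordan and Warnke found a uniform asymptotic formula for the probability that a near-critical branching process with one fertile and one barren type has exactly $N$ particles. We give a short, self-contained proof of their theorem, with the same hypotheses, error term and uniformity. The process is tilted to a critical one, and Darboux's method is applied to a generating function of one variable inside the unit disc. The proof gives simple expressions for the constants, from which their analytic dependence on a parameter follows quickly.
\end{abstract}

\section{Introduction}

This paper concerns Galton--Watson processes with a fertile type~$L$ and a barren type~$S$, named \emph{sesqui-type} processes by Janson, Riordan and Warnke~\cite{JRW}. The numbers of children of the two types may be dependent, and the first generation has a law of its own.

\begin{definition}\label{def:bp}
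Let $(Y,Z)$ and $(Y^0,Z^0)$ be random vectors in $\bbN^2$. Each type-$L$ particle, independently of everything else, has a pair (number of type-$L$ children, number of type-$S$ children) distributed as $(Y,Z)$. Type-$S$ particles do not reproduce. The process $\bp^1$ starts from one type-$L$ particle, and the process $\bp$ starts from $Y^0$ particles of type~$L$ and $Z^0$ of type~$S$. Their total numbers of particles are $|\bp^1|$ and $|\bp|$.
\end{definition}

The main theorem of~\cite{JRW} states that, when $\E Y$ is close to~$1$,
\[
 \P(|\bp|=N)=N^{-3/2}e^{-N\xi}\bigl(\theta+O(N^{-1})\bigr),
\]
uniformly over a large class of offspring laws. The uniformity is what Riordan and Warnke~\cite{RW} need in their study of bounded-size Achlioptas processes. The proof in~\cite{JRW} counts the two types separately. It expresses their joint law as a double integral, estimates this by a two-dimensional saddle point method, and controls the moving saddle point by a quantitative inverse function theorem. It then sums over the number of type-$L$ particles, using Laplace's method, Poisson summation and a Chernoff bound.

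In Section~\ref{Smain} we prove the same theorem by counting all particles together. In the critical case (Section~\ref{Scrit}) one contraction describes the generating function of $|\bp|$ near~$1$, and one elementary inequality controls it in the rest of the unit disc. Cauchy's estimate then gives the formula. A change of measure reduces the general case to the critical one (Section~\ref{Stilt}). In Section~\ref{Sfam} we deduce the results of~\cite{JRW} on point probabilities in parameterized families. The estimates in~\cite[Section~4]{JRW} for the survival probability have a separate and simpler proof there, which we do not revisit.

\begin{remark}
The methods used here are classical. Coefficients of order $r^{-N}N^{-3/2}$ for solutions of $y=F(y,z)$ go back to P\'olya~\cite{Polya}, and for single-type branching processes to Otter~\cite{Otter}. General theorems are due to Bender~\cite{Bender}, Canfield~\cite{Canfield} and Meir and Moon~\cite{MM}; see also \cite[Section~VII.4]{FS} and \cite[Chapter~2]{Drmota}. For one fixed offspring law this theory gives the leading term, and the expression~\eqref{theta} below is the familiar one. Darboux's method is reviewed in~\cite[Section~1]{FFGPP}, and tilting to criticality appears in Kennedy~\cite{Kennedy}. The functional equation~\eqref{fe} is noted in~\cite[Remark~2.5]{JRW}, and \cite[Remark~2.7]{JRW} raises the possibility of a proof by singularity analysis. For further results on the size of critical sesqui-type trees, see Stufler~\cite{Stufler}.

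Our contribution is a short argument that is uniform at every step. The usual route, set out in detail by Bell, Burris and Yeats~\cite{BBY}, locates the singularities on the circle of convergence, applies the Weierstrass preparation theorem, continues the solution beyond that circle, and invokes a transfer theorem. Each of these steps would have to be made uniform in the offspring law. We use none of them, and no result of~\cite{JRW}.
\end{remark}

\subsection{Notation and conventions}

Let $\bbN=\{0,1,2,\dots\}$, and put
\[
 g(y,z):=\E\bigl(y^Yz^Z\bigr),\qquad g^0(y,z):=\E\bigl(y^{Y^0}z^{Z^0}\bigr),\qquad F(y,z):=z\,g(y,z).
\]
Subscripts $y$ and $z$ denote partial derivatives, and $[z^N]$ extracts a Taylor coefficient at~$0$. Fractional powers take their principal values. A function on an interval is analytic if near each point, endpoints included, it agrees with a convergent power series.

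We write $a=\Theta(b)$ if $cb\le a\le Cb$ for positive constants $c,C$. In Sections~\ref{Smain} and~\ref{Sgen} all constants, explicit or implicit, depend only on the parameters $R,M,k_1,k_2,\delta$ of the next definition. The constants $c$ and $C$ may change from one proof to another.

\section{Point probabilities of one process}\label{Smain}

We work with the same classes of laws as~\cite[Definition~2.1]{JRW}.

\begin{definition}\label{def:K}
Fix $R>1$, $M<\infty$, $k_1,k_2\in\bbN$ and $\delta>0$. The class $\kk^0=\kk^0(R,M,\delta)$ consists of the laws of those $(Y,Z)$ for which
\[
 \E R^{Y+Z}\le M\qquad\text{and}\qquad \E Y\ge\delta .
\]
Its subclass $\kk=\kk(R,M,k_1,k_2,\delta)$ is defined by the further condition
\begin{equation}\label{atoms}
 \P\bigl((Y,Z)=v\bigr)\ge\delta\qquad\text{for each }v\in\{(k_1,k_2),\ (k_1+1,k_2),\ (k_1,k_2+1)\}.
\end{equation}
\end{definition}

The following is \cite[Theorem~2.2]{JRW}, supplemented by direct formulae for $\xi$ and~$\theta$. The objects $\Psi$, $\Phi$ and $x^*$ in its last assertion are those of~\cite{JRW}. They play no part in the asymptotic analysis, so we postpone their definitions to Section~\ref{Sconst}.

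\begin{theorem}[Point probabilities]\label{T1}
There is a constant $c_1>0$ with the following property. Let $(Y^0,Z^0)\in\kk^0$ and $(Y,Z)\in\kk$, with $|\E Y-1|\le c_1$. Then the equations
\begin{equation}\label{char}
 F(\tau,r)=\tau,\qquad F_y(\tau,r)=1
\end{equation}
have exactly one solution $(\tau,r)\in(0,R)^2$, and for every $N\ge1$
\begin{equation}\label{main}
 \P(|\bp|=N)=N^{-3/2}e^{-N\xi}\bigl(\theta+O(N^{-1})\bigr),
\end{equation}
where
\begin{align}
 \xi&:=\log r=\Theta\bigl(|\E Y-1|^2\bigr),\label{xi}\\
 \theta&:=g^0_y(\tau,r)\sqrt{\frac{rF_z(\tau,r)}{2\pi F_{yy}(\tau,r)}}=\Theta(1).\label{theta}
\end{align}
All constants depend only on $R,M,k_1,k_2,\delta$. Moreover,
\begin{equation}\label{same}
 \xi=-\Psi(x^*)\qquad\text{and}\qquad\theta=\sqrt{2\pi/|\Psi''(x^*)|}\;\Phi(x^*).
\end{equation}
\end{theorem}

For the rest of this section let $(Y^0,Z^0)\in\kk^0$ and $(Y,Z)\in\kk$. We use two consequences repeatedly. First, $|g|,|g^0|\le M$ for $|y|,|z|\le R$. So, by Cauchy's estimates,
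\begin{equation}\label{bounded}
 \text{each fixed partial derivative of $g$, $g^0$ or $F$ is $O(1)$ for $|y|,|z|\le\sqrt R$.}
\end{equation}
Second, at least one of $k_1$ and $k_1+1$ differs from~$1$, so
\begin{equation}\label{var}
 \E(Y-1)^2\ge\P(Y\ne1)\ge\delta.
\end{equation}

\subsection{The critical case}\label{Scrit}

In this subsection we assume that $\E Y=1$, and write
\[
 \mu:=F_z(1,1)=1+\E Z\ge1,\qquad \sigma^2:=F_{yy}(1,1)=\Var Y\ge\delta .
\]
For $|z|<1$ let $T(z):=\sum_N\P(|\bp^1|=N)z^N$ and $G(z):=\sum_N\P(|\bp|=N)z^N$. Then $|T(z)|\le1$, and splitting each process at its first step gives
\begin{equation}\label{fe}
 T(z)=F(T(z),z),\qquad G(z)=g^0(T(z),z).
\end{equation}
Since $\E(Y;\,Y\ge2)=1-\P(Y=1)\ge\delta$, for $|y|,|z|\le1$ we have
\begin{equation}\label{Fy}
 |F_y(y,z)|\le|z|\bigl(\P(Y=1)+|y|\E(Y;\,Y\ge2)\bigr)\le|z|\bigl(1-\delta(1-|y|)\bigr).
\end{equation}

We first show that, near~$1$, $G$ is an analytic function of $\sqrt{1-z}$.

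\begin{lemma}\label{Lnear}
There are a constant $c_2>0$ and numbers $a_j$, with $|a_j|\le Mc_2^{-j}$ and $a_1=-\E Y^0\sqrt{2\mu}/\sigma$, such that
\begin{equation}\label{puiseux}
 G(z)=\sum_{j\ge0}a_j(1-z)^{j/2}\qquad\text{whenever $|z|<1$ and $|1-z|<c_2^2$.}
\end{equation}
\end{lemma}

\begin{proof}
As $F(1,1)=F_y(1,1)=1$, Taylor's formula gives
\begin{equation}\label{AB}
 F(y,z)-y=(1-y)^2A(y)-(1-z)B(y,z),
\end{equation}
where
\[
 A(y):=\int_0^1(1-s)F_{yy}\bigl(1+s(y-1),1\bigr)\dd s,\qquad
 B(y,z):=\int_0^1F_z\bigl(y,1+s(z-1)\bigr)\dd s .
\]
Here $A(1)=\sigma^2/2$ and $B(1,1)=\mu$. By~\eqref{bounded}, there is a constant $0<c<\min\{1,\sqrt R-1\}$ such that $\Re A\ge\delta/4$ and $\Re B\ge1/2$ for $|y-1|,|z-1|\le c$. On this set $Q:=\sqrt{B/A}$ is analytic, is positive at real points, and satisfies $|Q|,|Q_y|\le C$ for a constant $C\ge1$.

Put $c_2:=c/(2C)$. For $|w|<c_2$, the map $y\mapsto1-wQ(y,1-w^2)$ sends the disc $|y-1|\le c$ into itself and has Lipschitz constant at most $1/2$ there. Its iterates from $y=1$ are analytic in~$w$, are real for real~$w$, and converge uniformly. Their limit $V(w)$ is therefore analytic, is real for real~$w$, and satisfies
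\begin{equation}\label{V}
 1-V(w)=w\,Q\bigl(V(w),1-w^2\bigr).
\end{equation}
In particular, $V(0)=1$ and $V'(0)=-Q(1,1)=-\sqrt{2\mu}/\sigma$.

Let $0<w<c_2$ and $z=1-w^2$. Then $0<V(w)<1$ by~\eqref{V}. Squaring~\eqref{V} and using~\eqref{AB} shows that $V(w)$ is a fixed point of $F(\cdot,z)$. By~\eqref{Fy} this map has at most one fixed point in $[0,1]$, so $V(w)=T(z)$. Hence $G(1-w^2)=U(w)$, where
\[
 U(w):=g^0\bigl(V(w),1-w^2\bigr)=:\sum_{j\ge0}a_jw^j
\]
is analytic and bounded by $M$ in the disc $|w|<c_2$. Thus $|a_j|\le Mc_2^{-j}$ and $a_1=\E Y^0\cdot V'(0)$. We have proved~\eqref{puiseux} for real~$z$, and the identity theorem extends it to the stated convex domain.
\end{proof}

Away from~$1$, the two atoms $(k_1,k_2)$ and $(k_1,k_2+1)$ give all the control we need.

\begin{lemma}\label{Lfar}
If $|z|<1$ and $|1-z|\ge c_2^2/4$, then $G'''(z)=O(1)$.
\end{lemma}

\begin{proof}
By~\eqref{atoms}, $g(y,z)-\delta y^{k_1}z^{k_2}(1+z)$ has non-negative coefficients with sum $1-2\delta$. Consequently
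\[
 |T(z)|\le|g(T(z),z)|\le1-\delta\bigl(2-|1+z|\bigr)\le1-\delta|1-z|^2/4,
\]
where the last step uses $|1+z|^2+|1-z|^2\le4$. Now~\eqref{Fy} gives
\begin{equation}\label{gap}
 |1-F_y(T(z),z)|\ge\delta^2|1-z|^2/4 .
\end{equation}
Differentiating~\eqref{fe} gives $T'=F_z/(1-F_y)$. So, by the chain rule, $G'''(z)$ is a fixed polynomial in $1/(1-F_y)$ and in partial derivatives of $F$ and $g^0$, all evaluated at $(T(z),z)$. The result follows from~\eqref{bounded} and~\eqref{gap}.
\end{proof}

\begin{theorem}[Critical case]\label{Tcrit}
If $\E Y=1$, then for every $N\ge1$
\[
 \P(|\bp|=N)=N^{-3/2}\biggl(\E Y^0\sqrt{\frac{\mu}{2\pi\sigma^2}}+O(N^{-1})\biggr).
\]
\end{theorem}

\begin{proof}
The constant in the main term is $-a_1/(2\sqrt\pi)=O(1)$, so we may assume $N\ge3$. For $|z|<1$ put
\[
 H(z):=G(z)-\sum_{j=0}^5a_j(1-z)^{j/2}.
\]
If $|1-z|\le c_2^2/4$, termwise differentiation of~\eqref{puiseux} gives
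\[
 |H'''(z)|\le\sum_{j\ge6}Mc_2^{-j}j^3(c_2/2)^{j-6}=O(1).
\]
Otherwise $H'''(z)=O(1)$ by Lemma~\ref{Lfar}. So $H'''=O(1)$ in the whole open unit disc, and Cauchy's estimate yields $[z^N]H(z)=O(N^{-3})$.

The subtracted terms with $j$ even are polynomials of degree at most~$2$. For $j=1,3,5$, Stirling's formula gives
\[
 [z^N](1-z)^{j/2}=\frac{\Gamma(N-j/2)}{\Gamma(-j/2)\,N!}=N^{-1-j/2}\biggl(\frac1{\Gamma(-j/2)}+O(N^{-1})\biggr).
\]
Since $\Gamma(-1/2)=-2\sqrt\pi$, we obtain $[z^N]G(z)=-a_1N^{-3/2}/(2\sqrt\pi)+O(N^{-5/2})$, as required.
\end{proof}

\subsection{Tilting: proof of the asymptotic formula}\label{Stilt}

We now drop the assumption $\E Y=1$ and write $\eps:=\E Y-1$. The parameters of the tilt are found by real calculus.

\begin{lemma}\label{Ltilt}
There is a constant $c_3>0$ such that, if $|\eps|\le c_3$, then~\eqref{char} has exactly one solution in $(0,R)^2$. It satisfies
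\[
 \tau=1+O(|\eps|),\qquad r=1+\Theta(\eps^2),\qquad F_z(\tau,r)=\Theta(1),\qquad F_{yy}(\tau,r)=\Theta(1).
\]
\end{lemma}

\begin{proof}
We have $F_z(1,1)\ge1$. Taking $c_3\le\delta/2$, we also have $F_{yy}(1,1)=\E(Y-1)^2+\eps\ge\delta/2$ by~\eqref{var}. So, by~\eqref{bounded}, there is a constant $0<c<\min\{1,\sqrt R-1\}$ such that $F_z$ and $F_{yy}$ are $\Theta(1)$ on $J^2$, where $J:=[1-c,1+c]$. The function
\[
 m(z):=\min_{y\in J}\bigl(F(y,z)-y\bigr)
\]
is continuous, and $m(z)-m(1)=\Theta(z-1)$ for $1\le z\le1+c$. For $y\in J$ we have $F(y,1)-y=\eps(y-1)+\Theta\bigl((y-1)^2\bigr)$. Hence, if $c_3$ is small enough, $m(1)=-\Theta(\eps^2)$, and $m(r)=0$ for some $r=1+\Theta(\eps^2)$ in~$J$.

Next, $F_y(1,r)-1=O(|\eps|)$ and $F_{yy}=\Theta(1)$. So, for small $c_3$, there is a point $\tau=1+O(|\eps|)$ in $J$ with $F_y(\tau,r)=1$. By convexity $\tau$ attains the minimum $m(r)=0$, and~\eqref{char} follows.

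On $(0,R)^2$, the function $F$ is strictly convex in $y$ and strictly increasing in~$z$. If $(\tau',r')$ is also a solution, convexity gives $F(\tau',r)\ge\tau'=F(\tau',r')$, so $r\ge r'$. By symmetry $r=r'$, and strict convexity then gives $\tau=\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, apart from~\eqref{same}]
Take $c_1\le c_3$ so small that $\tau,r\le\sqrt R$. Lemma~\ref{Ltilt} gives~\eqref{char} and~\eqref{xi}. By~\eqref{bounded} we have $g^0_y(\tau,r)=\E Y^0+O(|\eps|)$, so the bound in~\eqref{theta} also holds if $c_1$ is small.

Let $\hat\bp$ be the process whose laws $(\hat Y,\hat Z)$ and $(\hat Y^0,\hat Z^0)$ have generating functions
\[
 \frac{g(\tau y,rz)}{g(\tau,r)}\qquad\text{and}\qquad\frac{g^0(\tau y,rz)}{g^0(\tau,r)}.
\]
By~\eqref{char} we have $g(\tau,r)=\tau/r$, so the analogue of $F$ for $\hat\bp$ is $F(\tau y,rz)/\tau$. Therefore
\begin{equation}\label{hat}
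 \E\hat Y=1,\qquad \hat\mu=\frac{rF_z(\tau,r)}{\tau},\qquad \hat\sigma^2=\tau F_{yy}(\tau,r),\qquad
 \E\hat Y^0=\frac{\tau g^0_y(\tau,r)}{g^0(\tau,r)} .
\end{equation}
The two normalizing constants are $1+O(|\eps|)$, and the tilt changes $\E Y^0$ and the three probabilities in~\eqref{atoms} by $O(|\eps|)$. So, for small $c_1$, the tilted laws lie in $\kk$ and $\kk^0$ with $(R,M,\delta)$ replaced by $(\sqrt R,2M,\delta/2)$. Thus Theorem~\ref{Tcrit} applies to $\hat\bp$, with uniform constants.

Consider a finite outcome of the process, with $n$ particles of type~$L$ and $N-n$ of type~$S$. Each particle is either in the first generation or a child of exactly one of the $n$ fertile particles. So the tilt multiplies the probability of this outcome by
\[
 \frac{\tau^nr^{N-n}}{g^0(\tau,r)\,g(\tau,r)^n}=\frac{r^N}{g^0(\tau,r)},
\]
which does not depend on~$n$. Hence
\[
 \P(|\bp|=N)=g^0(\tau,r)\,r^{-N}\,\P(|\hat\bp|=N).
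\]
Theorem~\ref{Tcrit} and~\eqref{hat} now give~\eqref{main}.
\end{proof}

\begin{remark}
Subtracting the terms with $j<2k$ in the proof of Theorem~\ref{Tcrit}, and differentiating $k$ times instead of three, leaves a remainder whose coefficients are $O_k(N^{-k})$. With Stirling's series, this extends~\eqref{main} to a uniform expansion in powers of $N^{-1}$ to any fixed order.
\end{remark}

\subsection{The two descriptions of the constants}\label{Sconst}

It remains to check~\eqref{same}, which says that our constants are those defined in~\cite[Section~2.3]{JRW}. We begin with their definition.

For real $\alpha,\beta<\log R$, let $\varphi(\alpha,\beta):=\log g(e^\alpha,e^\beta)$. The Hessian matrix $\Sigma$ of $\varphi$ is the covariance matrix of a tilt of $(Y,Z)$. It is positive definite, because the three atoms in~\eqref{atoms} are not collinear. So $\nabla\varphi$ is a diffeomorphism onto an open set, and the equation
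\begin{equation}\label{saddle}
 \nabla\varphi(\alpha,\beta)=\bigl(1,\ x^{-1}-1\bigr)
\end{equation}
defines $\alpha$ and $\beta$ as smooth functions of $x$ on an open subset of $(0,1)$. With this $\alpha$ and $\beta$, the functions of~\cite{JRW} are
\begin{align*}
 \Psi(x)&:=x\bigl(\varphi-(\alpha,\beta)\cdot\nabla\varphi\bigr)=x(\varphi-\alpha+\beta)-\beta,\\
 \Phi(x)&:=(2\pi)^{-1}x^{-2}\,e^\alpha g^0_y(e^\alpha,e^\beta)\,(\det\Sigma)^{-1/2},
\end{align*}
and $x^*$ is the zero of $\Psi'$ near $1/(1+\E Z)$.

\begin{proof}[Proof of~\eqref{same}]
Let primes denote derivatives in~$x$. By~\eqref{saddle} we have $(\varphi-\alpha+\beta)'=\beta'/x$. Differentiating~\eqref{saddle} gives $\Sigma\,(\alpha',\beta')^{\mathrm{tr}}=(0,-x^{-2})^{\mathrm{tr}}$. Hence
\[
 \Psi'(x)=\varphi-\alpha+\beta=\log\frac{F(e^\alpha,e^\beta)}{e^\alpha},\qquad
 \Psi''(x)=\frac{\beta'}{x}=-\frac{\Sigma_{11}}{x^3\det\Sigma}.
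\]
The equation $\Psi'(x)=0$ and the first coordinate of~\eqref{saddle} together say that $(e^\alpha,e^\beta)$ solves~\eqref{char}. At $(\log\tau,\log r)$ we have $\nabla\varphi=(1,\hat\mu-1)$ and $\Sigma_{11}=\hat\sigma^2$. So $\Psi'$ has exactly one zero, namely $x^*=1/\hat\mu=1/(1+\E Z)+O(|\eps|)$. There $\Psi(x^*)=-\log r$ and, by~\eqref{hat},
\[
 \sqrt{2\pi/|\Psi''(x^*)|}\;\Phi(x^*)=\tau g^0_y(\tau,r)\sqrt{\frac{\hat\mu}{2\pi\hat\sigma^2}}=\theta .\qedhere
\]
\end{proof}

\section{Application to families of processes}\label{Sfam}

We now derive \cite[Lemma~3.1 and Theorem~3.4]{JRW}. For a family $(\bp_u)_{u\in I}$ indexed by an interval, we write $g(y,z;u)$ and $g^0(y,z;u)$ for the generating functions of $\bp_u$, and use a subscript~$u$ for its other data.

\subsection{Dependence on a parameter}\label{Sgen}

\begin{lemma}\label{Lfam}
Suppose that every $\bp_u$, $u\in I$, satisfies the hypotheses of Theorem~\ref{T1}, with the same parameters. Suppose also that for $u\in I$ and $|y|,|z|<R$ the functions $g$ and $g^0$ are analytic in $(y,z,u)$, with $|\partial_ug|,|\partial_ug^0|\le\lambda$. Then $\xi_u$ and $\theta_u$ are analytic on~$I$, and
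\[
 \frac{\mathrm d\xi_u}{\mathrm du}=O\bigl(\lambda|\E Y_u-1|\bigr),\qquad \frac{\mathrm d\theta_u}{\mathrm du}=O(\lambda).
\]
\end{lemma}

\begin{proof}
At $(\tau_u,r_u)$, the Jacobian matrix of $(F-y,\,F_y-1)$ with respect to $(y,z)$ is
\[
 \begin{pmatrix}0&F_z\\F_{yy}&F_{yz}\end{pmatrix}.
\]
Its inverse is $O(1)$, by Lemma~\ref{Ltilt} and~\eqref{bounded}. The analytic implicit function theorem and the uniqueness in Lemma~\ref{Ltilt} show that $\tau_u$ and $r_u$ are analytic. Hence so are $\xi_u$ and~$\theta_u$.

By Cauchy's estimates, each fixed $(y,z)$-derivative of $\partial_uF$ or $\partial_ug^0$ is $O(\lambda)$ for $|y|,|z|\le\sqrt R$. Differentiating~\eqref{char} therefore shows that $\tau_u$ and $r_u$ have derivatives $O(\lambda)$. By~\eqref{theta}, so does~$\theta_u$.

Finally, $\partial_uF(1,1;u)=0$, because $F(1,1;u)=1$ for all~$u$. Differentiating the first equation in~\eqref{char} and using the second, we find
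\[
 F_z\,\frac{\mathrm dr_u}{\mathrm du}=-\partial_uF(\tau_u,r_u;u)=O\bigl(\lambda(|\tau_u-1|+|r_u-1|)\bigr)=O\bigl(\lambda|\E Y_u-1|\bigr).
\]
Since $F_z=\Theta(1)$ and $\xi_u=\log r_u$ with $r_u\ge1$, this completes the proof.
\end{proof}

\subsection{The form used for Achlioptas processes}

The next definition combines \cite[Definitions~3.2 and~3.3]{JRW}. In this subsection constants may depend on the given family.

\begin{definition}
A family $(\bp_t)$, defined for $t$ near $\tc$, is \emph{$\tc$-critical} if there are $\delta_0>0$, $R_0>1$ and $k_0\in\bbN$ such that:
\begin{itemize}
\item[(i)] $g(y,z;t)$ and $g^0(y,z;t)$ converge and are analytic in $(y,z,t)$ for $|y|,|z|<R_0$ and $|t-\tc|<\delta_0$;
\item[(ii)] $\E Y_{\tc}=1$, $\E Y^0_{\tc}>0$, and $\E Y_t$ has positive derivative at $\tc$;
\item[(iii)] $(Y_{\tc},Z_{\tc})$ has atoms at $(k_0,k_0)$, $(k_0+1,k_0)$ and $(k_0,k_0+1)$.
\end{itemize}
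For $|t-\tc|<\delta_0$ and $\eta\ge0$, a process $\bp$ has \emph{type $(t,\eta)$} if, throughout $|y|,|z|<R_0$, its two generating functions converge absolutely and are within $\eta$ of those of~$\bp_t$.
\end{definition}

\begin{theorem}[Perturbed families]\label{Tfam}
For each $\tc$-critical family there are $\eps_0,\eta_0>0$ and analytic functions $\psi\ge0$ and $\vartheta>0$ on $I=[\tc-\eps_0,\tc+\eps_0]$, with $\psi(\tc)=\psi'(\tc)=0$ and $\psi''(\tc)>0$, for which the following holds. Uniformly in $N\ge1$, $t\in I$, $0\le\eta\le\eta_0$ and processes $\bp$ of type $(t,\eta)$,
\[
 \P(|\bp|=N)=\bigl(1+O(N^{-1})\bigr)\,\theta N^{-3/2}e^{-N\xi},
\]
where the constants $\xi$ and $\theta$ of $\bp$ satisfy
\begin{equation}\label{pert}
 \xi=\psi(t)+O\bigl(\eta|t-\tc|+\eta^2\bigr),\qquad\theta=\vartheta(t)+O(\eta).
\end{equation}
\end{theorem}

\begin{proof}
We follow the interpolation argument of~\cite{JRW}. Fix $1<R<R_0$, and take $\eps_0<\delta_0$ and $\eta_0\le1$. The generating functions of the processes in the statement are then bounded by a constant $M$ for $|y|,|z|\le R$. By Cauchy's estimates, their values of $\E Y$, $\E Y^0$ and the three probabilities in~(iii) are within $O(|t-\tc|+\eta)$ of the values for~$\bp_{\tc}$. So, for $k_1=k_2=k_0$, a suitable $\delta>0$, and small $\eps_0$ and $\eta_0$, Theorem~\ref{T1} applies to all these processes with the same parameters. As $\theta=\Theta(1)$, this gives the formula for $\P(|\bp|=N)$.

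Put $\psi(t):=\xi_t$ and $\vartheta(t):=\theta_t$. These are analytic by Lemma~\ref{Lfam}. After decreasing $\eps_0$, condition~(ii) and~\eqref{xi} give $\psi(t)=\Theta\bigl((t-\tc)^2\bigr)$, which implies the assertions about $\psi$ at~$\tc$.

Finally, for $u\in[0,1]$, mix the laws of $\bp_t$ and $\bp$ with weights $1-u$ and~$u$. Each resulting process has type $(t,\eta)$, so its value of $|\E Y-1|$ is $O(|t-\tc|+\eta)$. Lemma~\ref{Lfam} applies to this family with $\lambda=\eta$, and integrating its bounds over $[0,1]$ gives~\eqref{pert}.
\end{proof}

\end{document}
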